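\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,microtype,thmtools,thm-restate}
\usepackage[dvipsnames]{xcolor}
\usepackage[shortlabels]{enumitem}
\usepackage[bmargin=25mm,tmargin=25mm,lmargin=30mm,rmargin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist{topsep=0.5ex,itemsep=0ex,parsep=0.25ex}
\renewcommand{\baselinestretch}{1.1}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{open}[thm]{Open Problem}

\begin{document}

\title{\Large\textbf{Strongly Sublinear Separators without Product Structure,\\ for Every Exponent}}
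\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Wood conjectured that if a hereditary graph class admits $O(n^{1-\epsilon})$ separators, then each of its $n$-vertex graphs is a subgraph of the strong product of a graph of bounded tree-width and a complete graph of size $O(n^{1-\epsilon})$. We disprove this conjecture for every $\epsilon\in(0,1)$, however small. In fact, it fails with $n^{1-\epsilon}$ replaced by any unbounded, strongly sublinear function satisfying a mild regularity condition. The counterexamples are modelled on hypercubes and are analysed using Friedgut's junta theorem. On the positive side, we prove the conjecture for touching graphs of spheres in every dimension $d\geq 3$, with a factor of tree-width 2. This answers a second question of Dvo\v{r}\'ak and Wood.
\end{abstract}

\section{Introduction}
\label{Introduction}

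The aim of graph\footnote{Graphs are finite and simple. A class of graphs is \defn{hereditary} if it is closed under induced subgraphs, and \defn{monotone} if it is closed under subgraphs. We say $G$ is \defn{contained} in $G'$ if some subgraph of $G'$ is isomorphic to $G$. Let $\NN\coloneqq\{1,2,\dots\}$ and $[n]\coloneqq\{1,\dots,n\}$. Logarithms are binary unless a base is shown.} product structure theory is to understand a graph by embedding it in a strong product\footnote{The \defn{strong product} $A\boxtimes B$ has vertex-set $V(A)\times V(B)$. Two distinct vertices are adjacent whenever they are equal or adjacent in each coordinate.} of simpler graphs. The best known example is the theorem that planar graphs are contained in products of a path and a graph of bounded tree-width~\cite{DJMMUW}. Product structure theorems typically imply separator theorems. This paper concerns the converse: can a separator theorem always be strengthened to a product structure theorem with the same bound?

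\subsection{Background}

For an $n$-vertex graph $G$, the \defn{separation-number} $\sep(G)$ is the least number of vertices whose deletion leaves no component with more than $\frac n2$ vertices. For a class $\GG$, let $\sep(\GG)$ be the function sending $n$ to the largest separation-number of an $n$-vertex graph in $\GG$. Define $\tw(\GG)$ in the same way from tree-width\footnote{A \defn{tree-decomposition} of $G$ assigns a \defn{bag} $B_x\subseteq V(G)$ to each node $x$ of a tree, so that the ends of each edge share a bag, and the nodes whose bags contain any given vertex form a non-empty subtree. The \defn{tree-width} $\tw(G)$ is the least $t$ for which $G$ has a tree-decomposition with bags of size at most $t+1$.}. Every graph satisfies $\sep(G)\leq\tw(G)+1$ \cite{RS}. A class has \defn{strongly sublinear separators} if $\sep(\GG)\in O(n^{1-\epsilon})$ for some $\epsilon>0$. This holds with $\epsilon=\frac12$ for planar graphs~\cite{LT} and all proper minor-closed classes~\cite{AST}, and with $\epsilon=\frac1d$ for touching graphs of spheres in $\RR^d$~\cite{MTTV}.

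Products with complete graphs are conveniently described by partitions. An \defn{$H$-partition} of $G$ is a partition $(V_z:z\in V(H))$ of $V(G)$, with empty parts allowed, such that $zz'\in E(H)$ whenever $z\neq z'$ and an edge of $G$ joins $V_z$ to $V_{z'}$. Its \defn{width} is $\max_z|V_z|$. Thus $G$ is contained in $H\boxtimes K_m$ exactly when $G$ has an $H$-partition of width at most $m$. In that case $\sep(G)\leq(\tw(H)+1)m$.

Dvo\v{r}\'ak and Wood~\cite{DW} proved two approximate converses to this inequality. Let $\GG$ be hereditary with $\sep(\GG)\in O(n^{1-\epsilon})$, and let $G\in\GG$ have $n$ vertices. For each fixed $\delta>0$, they showed that $G$ is contained in $H\boxtimes K_m$ with $\tw(H)\in O(1)$ and $m\in O(n^{1-\epsilon+\delta})$. They also showed that one can take $\tw(H)\in O(\log\log n)$ and $m\in O(n^{1-\epsilon})$. Both bounds on $H$ even hold for tree-depth. The central problem left by their paper is whether an exact converse holds.

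\begin{open}[\cite{DW}]
\label{Question}
Let $\GG$ be a hereditary class with $\sep(\GG)\in O(n^{1-\epsilon})$. Is there a constant $c$ such that each $n$-vertex graph in $\GG$ is contained in $H\boxtimes K_m$ for some graph $H$ with $\tw(H)\leq c$ and some $m\leq cn^{1-\epsilon}$?
\end{open}

There is considerable evidence for a positive answer. For classes of bounded degree, $H$ can be a tree, by a result in~\cite{DO}. Illingworth, Scott and Wood~\cite{ISW} gave a positive answer for proper minor-closed classes with $\epsilon=\frac12$. For these classes, the bound on $\tw(H)$ was reduced to 4 by Distel et al.~\cite{DDE} and to 3 by Distel~\cite{Distel}. Tree-width 2 suffices for planar graphs~\cite{DDE} and for $K_5$-minor-free graphs~\cite{LLW}, and $H$ can be a fan for every proper minor-closed class if $m\in O(\sqrt n\log^2n)$ is allowed~\cite{Fans}. The answer is also positive for $k$-planar graphs, fan-planar graphs and map graphs~\cite{DW}.

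In the other direction, Dvo\v{r}\'ak and Wood~\cite{DW} showed that the answer is negative for tree-depth in place of tree-width, and negative if $\GG$ is not required to be hereditary.

\subsection{A Negative Answer for Every Exponent}

Our main result settles Open Problem~\ref{Question} for all values of $\epsilon$.

\begin{thm}
\label{Main}
For every $\epsilon\in(0,1)$ there is a monotone class $\GG$ with $\sep(\GG)\in O(n^{1-\epsilon})$ that has the following property. For every $c\in\NN$ there is a graph $G\in\GG$ that is contained in no graph $H\boxtimes K_m$ with $\tw(H)\leq c$ and $m\leq c\,|V(G)|^{1-\epsilon}$.
\end{thm}

So the parameter $\delta$ in the first result of Dvo\v{r}\'ak and Wood can never be removed, even for separators of size $n^{0.99}$, where $H$ needs only about $n^{0.01}$ vertices. Theorem~\ref{Main} is the case $f(n)=n^{1-\epsilon}$ of the next result.

\begin{restatable}{thm}{General}
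\label{General}
Let $f:\NN\to[1,\infty)$ be non-decreasing and unbounded, such that $f(n)/n^\beta$ is non-increasing for some $\beta\in(0,1)$. Then there is a monotone class $\GG$ with $\tw(\GG)\in O(f(n))$ that has the following property. For every $c\in\NN$ there is a graph $G\in\GG$ that is contained in no graph $H\boxtimes K_m$ with $\tw(H)\leq c$ and $m\leq c\,f(|V(G)|)$.
\end{restatable}

The assumption that $f$ is unbounded is necessary, since otherwise one can take $H=G$.

Here is the idea of the proof. Replace each vertex of a hypercube by a highly connected set of `hubs'. Replace each edge by many pairs of hubs, and join each pair by about $q$ long paths, where $q$ is large. Let $k$ be the number of pairs in one direction of the cube. The tree-width is $O(k)$, but a separator of size $O(k)$ can cut the paths of only a few pairs, so it has to use hubs. This forces more and more parts of an $H$-partition to be adjacent to the same region of the cube.

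The difficulty lies in the subgraphs. Keeping one path for each pair divides the number of vertices by about $q$ and essentially preserves the tree-width, which violates the separator bound. To prevent this, we split the directions of the cube into $q$ levels, and let all levels use the \emph{same} paths, at different scales. A subgraph that keeps one path for each pair at every level must then keep a constant fraction of the whole graph.

The graphs are defined in Section~\ref{Construction}, and their subgraphs are analysed in Section~\ref{UpperBounds}. Section~\ref{LowerBounds} rules out $H$-partitions and completes the proof of Theorem~\ref{General}.

\subsection{Intersection Graphs of Balls}

In view of Theorem~\ref{Main}, Open Problem~\ref{Question} has to be studied class by class. The first unsolved case listed in~\cite{DW} is that of touching graphs of spheres in $\RR^3$. We solve it in Section~\ref{Balls}. A family of closed balls has \defn{ply} at most $\kappa$ if no point is interior to more than $\kappa$ of them, so touching graphs correspond to $\kappa=1$.

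\begin{restatable}{thm}{BallTheorem}
\label{BallTheorem}
Fix integers $d\geq3$ and $\kappa\geq1$. The intersection graph of any $n$ balls in $\RR^d$ with ply at most $\kappa$ is contained in $H\boxtimes K_m$, where $m\in O(n^{1-1/d})$ and $H$ is obtained from a tree by adding a dominant vertex. In particular, $\tw(H)\leq2$.
\end{restatable}

Theorem~\ref{BallTheorem} strengthens the $O(n^{1-1/d})$ separator theorem of Miller, Teng, Thurston and Vavasis~\cite{MTTV}. The $d$-dimensional grid shows that the order of $m$ is best possible.

\section{The Construction}
\label{Construction}

This section defines a graph $G_{q,\ell}$ for all integers $q\geq4$ and $\ell\geq1$. Let $b\coloneqq2(2q)^q$. Let $w$ be the least integer such that $w\geq 2^{b^{2q}}$ and $w+1$ is prime. Let $M\coloneqq(qw)^q$.

\subsection{Directions and Labels}

We first specify which paths will share hubs. For $y,z\in[w]$, let
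$$\langle y,z\rangle\coloneqq\big\lceil (yz\bmod (w+1))/b\big\rceil.$$
For fixed $y$, multiplication by $y$ permutes $[w]$ modulo $w+1$. So the map $z\mapsto\langle y,z\rangle$ takes at most $2w/b$ values, each at most $b$ times. If $z\neq z'$ and $\langle y,z\rangle=\langle y,z'\rangle$, then $y(z-z')$ is congruent to one of $\pm1,\dots,\pm(b-1)$. For fixed $z\neq z'$, this happens for at most $2b$ values of $y$.

An \defn{address} of \defn{level} $j\in[q]$ is a pair $(x,u)$, where $x\in[w]^q$ and $u\in[q]^{j-1}$. Its \defn{direction} and its \defn{label} are respectively
$$(u;\,x_1,\dots,x_{j-1},x_{j+1},\dots,x_q)
\quad\text{and}\quad
(u;\,\langle x_j,x_1\rangle,\dots,\langle x_j,x_{j-1}\rangle,x_j,\dots,x_q).$$
Let $I$ be the set of all directions, and let $D\coloneqq|I|$. Each direction belongs to exactly $w$ addresses, all of one level. Each level has at least $w^{q-1}$ directions. Since $q\leq\log w$,
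\begin{equation}
\label{Sizes}
w^3\leq D\qquad\text{and}\qquad Dw\leq M\leq w^{2q}\leq 2^{2\log^2w}<2^w.
\end{equation}
There are at most $Dw$ labels, so we may regard them as distinct elements of $[M]$.

For $i\in I$, let $A_i$ be the set of labels of the addresses with direction $i$. Let $A_i^+$ be the set of labels of all addresses $(x,u')$ such that $(x,u)$ has direction $i$ for some proper prefix $u$ of $u'$.

\begin{lem}
\label{Labels}
For all distinct $i,i'\in I$:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $|A_i|=w$, and each label is in at most $b^q$ of the sets $(A_h:h\in I)$,
\item $|A_i\cap A_{i'}|\leq2b$,
\item $|A_i^+|\leq2^{-q}w$, and $A_i^+$ is empty if $i$ has level $q$.
\end{enumerate}
\end{lem}

\begin{proof}
Say $i$ has level $j$. The addresses with direction $i$ differ only in $x_j$, which is recorded in the label. A label of level $j$ determines $u$ and $x_j,\dots,x_q$, and leaves at most $b$ choices for each of $x_1,\dots,x_{j-1}$. This proves (a).

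For (b), suppose that addresses $(x,u)$ and $(x',u')$ with directions $i$ and $i'$ have the same label. Then $u=u'$, and $x$ and $x'$ agree in coordinates $j,\dots,q$. Let $h<j$ be minimum with $x_h\neq x'_h$. The values $x_h$ and $x'_h$ depend only on $i$ and $i'$. Since $\langle x_j,x_h\rangle=\langle x_j,x'_h\rangle$, there are at most $2b$ choices for $x_j$.

For (c), there are at most $q^q$ choices for $u'$, and none if $j=q$. Fix $u'\in[q]^{j'-1}$, where $j'>j$. Every coordinate of $x$ except $x_j$ is determined by $i$, and the label of $(x,u')$ depends on $x_j$ only through $\langle x_{j'},x_j\rangle$. Hence $|A_i^+|\leq q^q\cdot2w/b=2^{-q}w$.
\end{proof}

\subsection{Cores and Segments}

Let $Q\coloneqq\{0,1\}^I$, whose elements are called \defn{positions}. For $p\in Q$ and $i\in I$, let $p^i$ be obtained from $p$ by changing coordinate $i$.

A \defn{segment} of level $q+1$ is a path on $M\ell$ vertices. For $j=q,q-1,\dots,1$, a segment of level $j$ is a path formed by concatenating $q$ segments of level $j+1$, called its \defn{children}, with one new vertex between each two consecutive children. These $q-1$ new vertices are its \defn{joints}. Within a segment of level 1, the segments of level $j$ are naturally indexed by $[q]^{j-1}$.

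Construct $G_{q,\ell}$ as follows.
\begin{itemize}
\item For each $p\in Q$, take a complete graph on $\{p\}\times[M]$ and subdivide each edge $\ell$ times. This is the \defn{core} at $p$. The vertices in $Q\times[M]$ are called \defn{hubs}.
\item For each $p\in Q$ and $x\in[w]^q$, add a new segment $L_{p,x}$ of level 1. The segments within $L_{p,x}$ are said to be \defn{at} $p$.
\item For each $j\in[q]$ and $u\in[q]^{j-1}$, give the segment of $L_{p,x}$ indexed by $u$ the direction $i$ and the label $a$ of the address $(x,u)$. Call the hubs $(p,a)$ and $(p^i,a)$ its \defn{anchors}. Make each of its joints adjacent to one anchor, alternating between the two anchors along the segment.
\end{itemize}

Define
$$k\coloneqq2^Dw\qquad\text{and}\qquad N\coloneqq2^DM^2\ell.$$
Each direction has $w$ segments at each position, and $k$ segments in total. The segments of level $q+1$ contain $N$ vertices in total. Each position accounts for at most $2M+\frac12M^2\ell$ other vertices, so
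\begin{equation}
\label{Order}
N\leq|V(G_{q,\ell})|\leq2N.
\end{equation}
In a segment of level at most $q$, consider the subpaths from the first joint to the second, from the third to the fourth, and so on. Call these its \defn{links}. They are pairwise disjoint, there are $\lfloor\frac{q-1}2\rfloor\geq\frac q4$ of them, and each runs from a neighbour of one anchor to a neighbour of the other.

\section{Upper Bounds}
\label{UpperBounds}

This section shows that a subgraph of $G\coloneqq G_{q,\ell}$ with $\delta N$ vertices has tree-width not much more than $\delta k$. It is crucial that the constants do not depend on $q$.

For a subcube $C$ of $Q$, let $G_C$ be the subgraph of $G$ induced by the cores and segments at positions in $C$.

\begin{lem}
\label{Subcube}
$\tw(G_C)\leq2w|C|+M+1$ for every subcube $C$ of $Q$.
\end{lem}

\begin{proof}
We proceed by induction on $|C|$. If $|C|=1$, then deleting the $M$ hubs leaves disjoint paths. Otherwise, split $C$ into halves $C_0$ and $C_1$ along some direction $i$. Each edge between $G_{C_0}$ and $G_{C_1}$ has an end in $C\times A_i$. Thus $\tw(G_C)\leq w|C|+\max\{\tw(G_{C_0}),\tw(G_{C_1})\}$, and the result follows.
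\end{proof}

The next lemma is the reason for nesting the segments.

\begin{lem}
\label{LargeSubgraphs}
Let $F$ be an induced subgraph of $G$, and let $\delta\coloneqq\min\{1,|V(F)|/N\}$. If $\delta\geq2^{-w}$, then
$$\tw(F)\leq3\,\delta k\log^2(4/\delta).$$
\end{lem}

\begin{proof}
Say a segment is \defn{full} if all its vertices are in $F$, and \defn{live} if it has a full child. Let $\phi_j$ and $\lambda_j$ be the proportions of segments of level $j$ that are full and live, respectively. Note that $\phi_{q+1}\leq\delta$. Every child of a full segment is full. So for $j\in[q]$,
$$\lambda_j\geq\phi_j\qquad\text{and}\qquad\phi_{j+1}\geq\phi_j+\tfrac1q(\lambda_j-\phi_j).$$
Hence $\phi_j\leq\delta$ for all $j$, and $\sum_{j=1}^q(\lambda_j-\phi_j)\leq q\delta$. It follows that $\lambda_j\leq2\delta$ for some $j\in[q]$. Also $\lambda_q\leq q\phi_{q+1}\leq q\delta$.

Let $t\coloneqq\lceil\log(1/\delta)\rceil\leq w$. If $\delta\geq2^{-q}$, then choose $j$ with $\lambda_j\leq2\delta$. Otherwise $q\leq t$, and we choose $j\coloneqq q$. In both cases $\lambda_j\leq(t+2)\delta$, and Lemma~\ref{Labels}(c) gives $|A_i^+|\leq\delta w$ for each direction $i$ of level $j$.

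There are at least $t$ directions of level $j$, each with $k$ segments. So there is a set $J$ of $t$ such directions that together have at most $t\lambda_jk$ live segments. Let $R$ consist of the anchors of these live segments, and all hubs in $Q\times A_i^+$ for $i\in J$. Then
$$|R|\leq2t(t+2)\delta k+t\delta k=(2t^2+5t)\,\delta k.$$

Let $\sigma$ be a segment with direction in $J$, and let $e$ be an edge of $F-R$ between a joint $v$ of $\sigma$ and an anchor of $\sigma$. We claim that $e$ is a bridge of $F-R$. Since this anchor is not in $R$, the segment $\sigma$ is not live. A cycle in $F-R$ through $e$ would continue from $v$ into a child $\sigma'$ of $\sigma$. Every hub with a neighbour in $\sigma'$ is in $R$. So the cycle would traverse all of $\sigma'$, implying that $\sigma'$ is full and $\sigma$ is live. This contradiction proves the claim.

Partition $Q$ into $2^t$ subcubes $C$ by fixing the coordinates in $J$. By the claim, every edge of $F-R$ between two of the graphs $G_C$ is a bridge. Hence, by Lemma~\ref{Subcube},
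$$\tw(F-R)\leq2w\,2^{D-t}+M+1\leq3\delta k,$$
where we use that $M+1\leq2^w\leq2^{D-w}\leq\delta k$ by \eqref{Sizes}. Therefore $\tw(F)\leq(2t^2+5t+3)\delta k\leq3(t+1)^2\delta k$. The result follows since $t+1\leq\log(4/\delta)$.
\end{proof}

\begin{lem}
\label{AllSubgraphs}
For every $\beta\in(0,1)$ there is a constant $c_\beta$, independent of $q$ and $\ell$, such that every subgraph $F$ of $G_{q,\ell}$ satisfies
$$\tw(F)\leq1+c_\beta\,\delta^\beta k,\qquad\text{where }\delta\coloneqq\min\{1,|V(F)|/N\}.$$
\end{lem}

\begin{proof}
We may assume that $F$ is induced. If $\delta\geq2^{-w}$, then apply Lemma~\ref{LargeSubgraphs}, noting that $\delta^{1-\beta}\log^2(4/\delta)$ is bounded on $(0,1]$.

Now assume that $\delta<2^{-w}$. A \defn{thread} is a segment of level $q+1$, or the path formed by the subdivision vertices of one edge of a core. Threads are pairwise disjoint, and each consists of at least $\ell$ vertices of degree at most 2 in $G$. The remaining vertices are hubs and joints, and they induce a forest of stars. So every cycle of $G$ contains a whole thread. Deleting one vertex from each thread contained in $F$ thus leaves a forest. By \eqref{Sizes},
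$$\tw(F)\leq1+\frac{\delta N}{\ell}\leq1+\delta M^2k\leq1+2^{4\log^2w-(1-\beta)w}\,\delta^\beta k.$$
The exponent $4\log^2w-(1-\beta)w$ is bounded above in terms of $\beta$, as desired.
\end{proof}

\section{Lower Bounds}
\label{LowerBounds}

This section proves the following result, and then deduces Theorem~\ref{General}.

\begin{thm}
\label{NoPartition}
For every $c\in\NN$ there exists $q_0$ such that for all $q\geq q_0$ and $\ell\geq1$, the graph $G_{q,\ell}$ has no $H$-partition of width at most $ck$ with $\tw(H)<c$.
\end{thm}

Fix $c$, and suppose that $(V_z:z\in V(H))$ is such a partition of $G\coloneqq G_{q,\ell}$. In the lemmas below, \defn{constants} may depend on $c$ and on the numerical parameters of the lemma, but not on $q$, $\ell$, $H$ or the partition. `For large $q$' means for all $q$ exceeding some constant.

We use two classical results about the hypercube. Let $\mu$ be the uniform probability measure on $Q$. For $W\subseteq Q$ and $J\subseteq I$, let
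$$\partial_J(W)\coloneqq2^{-D}\,\big|\{(p,i)\in W\times J:p^i\notin W\}\big|.$$
Say $W$ is a \defn{$J$-junta} if membership in $W$ depends only on the coordinates in $J$.

\begin{lem}[\cite{Friedgut}]
\label{Friedgut}
There is an absolute constant $\alpha$ such that for all $K\geq1$ and $\eta\in(0,1)$, if $W\subseteq Q$ and $\partial_I(W)\leq K$, then $\mu(W\triangle W')\leq\eta$ for some $J$-junta $W'$ with $|J|\leq2^{\alpha K/\eta}$.
\end{lem}

\begin{lem}[\cite{Harper,Hart}]
\label{Harper}
For every non-empty set $X$ of vertices in a hypercube $C$, at least $|X|\log(|C|/|X|)$ edges join $X$ to $C\setminus X$.
\end{lem}

Lemma~\ref{Friedgut} is Friedgut's junta theorem. Its use in analysing cuts in graphs built from hypercubes is familiar from hardness of approximation; see~\cite{CKKRS}.

\subsection{Cells}

We start by cutting $H$ into smaller and smaller pieces, using a standard argument. Define the \defn{weight} of $z\in V(H)$ to be the proportion of all hubs that lie in $V_z$.

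\begin{lem}
\label{Nested}
There are sets $Z_1\subseteq Z_2\subseteq\dots\subseteq V(H)$ such that for each $s\in\NN$, we have $|Z_s|\leq c\,2^{s+2}$, and each component of $H-Z_s$ has weight at most $2^{-s}$ and has at most $2c$ neighbours in $Z_s$.
\end{lem}

\begin{proof}
Take a tree-decomposition of $H$ with bags of size at most $c$, indexed by a rooted tree $T$. Move the weight of each vertex to one node whose bag contains it. While the remaining tree has weight more than $2^{-s}$, select a lowest node whose remaining subtree has weight more than $2^{-s}$, and discard that subtree. This gives a set $Y'_s$ of at most $2^s$ nodes such that each component of $T-Y'_s$ has weight at most $2^{-s}$.

Let $Y_s$ be the closure of $Y'_1\cup\dots\cup Y'_s$ under lowest common ancestors. Then $|Y_s|\leq2^{s+2}$, and each component of $T-Y_s$ has at most two neighbours in $Y_s$. Let $Z_s$ be the union of the bags indexed by $Y_s$. The bags meeting a given component of $H-Z_s$ are indexed by nodes in one component $T'$ of $T-Y_s$. So this component has weight at most $2^{-s}$, and each of its neighbours is in the bag of a neighbour of $T'$.
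\end{proof}

Let $S_s\coloneqq\bigcup_{z\in Z_s}V_z$ and $\gamma_s\coloneqq c^22^{s+2}$. Thus $|Z_s|\leq\gamma_s$ and $|S_s|\leq\gamma_sk$. A position $p$ is \defn{$s$-intact} if the core at $p$ has fewer than $\frac M2$ vertices in $S_s$. Since $M\geq Dw$,
\begin{equation}
\label{Intact}
\mu(\{p:p\text{ is not $s$-intact}\})\leq\frac{2\gamma_sk}{2^DM}\leq\frac{2\gamma_s}{D}.
\end{equation}

Let $p$ be $s$-intact. Any two hubs at $p$ are joined by $M-1$ internally disjoint paths in the core, one of which has no internal vertex in $S_s$. This has two consequences. First, the hubs at $p$ outside $S_s$ are in one component of $G-S_s$. So their parts are indexed by vertices in one component of $H-Z_s$, which we denote by $\tau_s(p)$. Second,
\begin{equation}
\label{OwnHub}
\text{if $z\in Z_s$ and $V_z$ contains a hub at $p$, then $z$ has a neighbour in $\tau_s(p)$.}
\end{equation}

An \defn{$s$-cell} is a maximal set of $s$-intact positions with the same value of $\tau_s$. Each $s$-intact position has more than half of its hubs outside $S_s$. So every $s$-cell has measure at most $2^{1-s}$. If $s'\geq s$, then every $s'$-intact position $p$ is $s$-intact and satisfies $\tau_{s'}(p)\subseteq\tau_s(p)$. Hence every $s'$-cell is a subset of an $s$-cell.

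A pair $(p,i)\in Q\times I$ is \defn{$s$-cut} if $p$ and $p^i$ are $s$-intact and lie in different $s$-cells. A segment is \defn{$s$-blocked} if each of its links meets $S_s$.

\begin{lem}
\label{Cut}
If $(p,i)$ is $s$-cut, then each of the $w$ segments at $p$ with direction $i$ is $s$-blocked, or has an anchor in $V_z$ for some $z\in Z_s$ with a neighbour in $\tau_s(p)$.
\end{lem}

\begin{proof}
Consider such a segment, with anchors $(p,a)$ and $(p^i,a)$, and with a link that avoids $S_s$. If $(p,a)\in S_s$, then we are done by \eqref{OwnHub}. Otherwise, the link is in the same component of $G-S_s$ as $(p,a)$. The hub $(p^i,a)$ has a neighbour in this component, but is not in it since $\tau_s(p^i)\neq\tau_s(p)$. So $(p^i,a)\in V_z$ for some $z\in Z_s$ with a neighbour in $\tau_s(p)$.
\end{proof}

\begin{lem}
\label{Counting}
Let $J\subseteq I$ and $Y\subseteq V(G)$. Among the segments with direction in $J$:
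\begin{enumerate}[label=\textnormal{(\alph*)}]
\item at most $4\gamma_sk\min\{1,|J|/q\}$ are $s$-blocked,
\item at most $2b^q|Y|$ have an anchor in $Y$,
\item if $|J|\leq w^{1/3}$, then at most $2|Y|+k$ have an anchor in $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Segments of the same level are disjoint, and an $s$-blocked segment has at least $\frac q4$ vertices in $S_s$. The directions in $J$ come from at most $\min\{q,|J|\}$ levels. This proves (a).

A hub is an anchor of exactly two segments with direction $i$ if it is in $Q\times A_i$, and of none otherwise. So at most $2\sum_{i\in J}|Y\cap(Q\times A_i)|$ of the segments have an anchor in $Y$. Lemma~\ref{Labels}(a) now gives (b). If $|J|\leq w^{1/3}$, then by inclusion--exclusion and Lemma~\ref{Labels}(b),
$$\sum_{i\in J}|Y\cap(Q\times A_i)|\leq|Y|+\binom{|J|}2\,2^D\cdot2b\leq|Y|+bw^{-1/3}k\leq|Y|+\tfrac k2.$$
This proves (c).
\end{proof}

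\subsection{Using Juntas}

We now show that a bounded number of directions approximately determine the cells. A hub can serve many directions, so we have no constant bound on the boundary of a cell. For this reason we apply Friedgut's theorem twice.

\begin{lem}
\label{Junta}
For all $s\in\NN$ and $\eta\in(0,1)$ there is a constant $g$ such that the following holds for large $q$. For every union $W$ of $s$-cells, there is a $J$-junta $W'$ with $|J|\leq g$ and $\mu(W\triangle W')\leq\eta$.
\end{lem}

\begin{proof}
If $p\in W$ and $p^i\notin W$, then $p^i$ is not $s$-intact or $(p,i)$ is $s$-cut. By \eqref{Intact}, pairs of the first type contribute at most $2\gamma_s$ to $\partial_I(W)$. By Lemma~\ref{Cut}, each pair of the second type accounts for $w$ segments that are $s$-blocked or have an anchor in $S_s$. Since $k=2^Dw$, Lemma~\ref{Counting} with $Y=S_s$ gives
$$\partial_I(W)\leq(6+2b^q)\gamma_s,\qquad\text{and}\qquad\partial_{J}(W)\leq8\gamma_s+1\quad\text{whenever }|J|\leq w^{1/3}.$$
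By the first bound and Lemma~\ref{Friedgut}, there is a $J_0$-junta $W_0$ with $\mu(W\triangle W_0)\leq\frac\eta5$ and $\log|J_0|\leq5\alpha(6+2b^q)\gamma_s/\eta$. Since $\log w\geq b^{2q}$, we have $|J_0|\leq w^{1/3}$ for large $q$.

For $y\in\{0,1\}^{I\setminus J_0}$, let $W_y$ be the set of positions that belong to $W$ after their coordinates outside $J_0$ are overwritten by $y$. For uniformly random $y$,
$$\mathbb E\,\mu(W_y\triangle W_0)=\mu(W\triangle W_0)\leq\tfrac\eta5\qquad\text{and}\qquad\mathbb E\,\partial_I(W_y)=\partial_{J_0}(W)\leq8\gamma_s+1.$$
By Markov's inequality, some $y$ satisfies both $\mu(W_y\triangle W_0)\leq\frac{3\eta}5$ and $\partial_I(W_y)\leq24\gamma_s+3$. By Lemma~\ref{Friedgut}, there is a $J$-junta $W'$ with $\mu(W_y\triangle W')\leq\frac\eta5$, where $|J|$ is at most a constant. Then $\mu(W\triangle W')\leq\eta$, as desired.
\end{proof}

\begin{lem}
\label{Expansion}
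For all $\delta\in(0,1)$ and $K\geq1$ there are constants $r,g\in\NN$ such that for large $q$, some set $J$ of at most $g$ directions has the following property. If $X_1,\dots,X_m$ are disjoint sets of total measure at least $\delta$, each a subset of an $r$-cell, then $\sum_e\partial_J(X_e)>K$.
\end{lem}

\begin{proof}
Choose $\theta\in(0,1)$ with $\frac\delta2\log\frac\delta{2\theta}>K$. Choose $r$ with $2^{2-r}\leq\frac\theta2$, and let $\eta\coloneqq2^{-r-3}\theta$. Starting with the $r$-cells, repeatedly merge two sets that both have measure at most $2^{1-r}$. We obtain a family $\mathcal W$ of at most $2^r$ disjoint sets, each of measure at most $2^{2-r}$. Apply Lemma~\ref{Junta} to each $W\in\mathcal W$, and let $J$ be the union of the resulting sets of directions. Then $|J|$ is at most a constant $g$, and each $W\in\mathcal W$ has a $J$-junta $W'$ with $\mu(W\triangle W')\leq\eta$.

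Choose $p\in Q$ uniformly at random, and obtain $p'$ from $p$ by resampling the coordinates in $J$. The events $p\in W'$ and $p'\in W'$ are independent. Thus
$$\mathbb P(p,p'\in W)\leq\mu(W')^2+2\eta\leq\mu(W)^2+4\eta.$$
Let $\rho(p)$ be the probability, given $p$, that $p$ and $p'$ lie in a common $r$-cell. Summing over $\mathcal W$ gives $\mathbb E\,\rho\leq2^{2-r}+2^{r+2}\eta\leq\theta$. So $\rho(p)\leq2\theta/\delta$ outside a set of measure at most $\frac\delta2$.

Partition $Q$ into subcubes $C$ by fixing the coordinates outside $J$. If $p\in X_e\cap C$, then $|X_e\cap C|\leq\rho(p)\,|C|$. Applying Lemma~\ref{Harper} to each non-empty set $X_e\cap C$,
\[\sum_e\partial_J(X_e)\geq2^{-D}\sum_e\sum_{p\in X_e}\log\frac1{\rho(p)}\geq\frac\delta2\log\frac\delta{2\theta}>K.\qedhere\]
\end{proof}

\subsection{Accumulating Neighbours}

For $P\subseteq Z_s$, let $X(P,s)$ be the set of $s$-intact positions $p$ such that every vertex in $P$ has a neighbour in $\tau_s(p)$. This set is a union of $s$-cells, and $X(P,s')\subseteq X(P,s)$ whenever $s'\geq s$.

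Suppose that $X(P,s)$ stays large as $s$ grows. Then the parts indexed by $P$ are too small to separate its cells from each other, so some new vertex can be added to $P$. This cannot happen more than $2c$ times. The next lemma makes this precise, in contrapositive form.

\begin{lem}
\label{Accumulate}
For all $t\in\{0,1,\dots,2c+1\}$, $s\in\NN$ and $\delta\in(0,1)$, there is a constant $s^*=s^*(t,s,\delta)\geq s$ such that for large $q$, every set $P\subseteq Z_s$ of size $t$ satisfies $\mu(X(P,s^*))<\delta$.
\end{lem}

\begin{proof}
We proceed by downward induction on $t$. If $t=2c+1$, then $X(P,s)$ is empty by Lemma~\ref{Nested}, and we take $s^*\coloneqq s$.

Now assume that $t\leq2c$ and the result holds for $t+1$. Apply Lemma~\ref{Expansion} with $\delta$ and $K\coloneqq2tc+6$ to obtain $r$, $g$ and $J$. Define constants
$$s_0\coloneqq\max\{r,s\}\qquad\text{and}\qquad s_{j+1}\coloneqq s^*\big(t+1,\,s_j,\,\tfrac1{g\gamma_{s_j}}\big)\quad\text{for }j\in\{0,\dots,g-1\}.$$
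We show that $s^*\coloneqq s_g$ works. Let $q$ be large, and suppose that $\mu(X(P,s_g))\geq\delta$ for some $P\subseteq Z_s$ of size $t$.

Let $B\coloneqq Q\times\bigcup_{i\in J}A_i$, which contains the anchors of all segments with direction in $J$. Since $|B|\leq gk$, there exists $j\in\{0,\dots,g-1\}$ such that $s'\coloneqq s_j$ and $s''\coloneqq s_{j+1}$ satisfy $|B\cap(S_{s''}\setminus S_{s'})|\leq k$. Let
$$Y\coloneqq\big(B\cap(S_{s''}\setminus S_{s'})\big)\cup\bigcup_{z\in P}V_z.$$
Thus $|Y|\leq(tc+1)k$.

Let $X_1,\dots,X_m$ be the $s''$-cells that make up $X(P,s'')$. They have total measure at least $\delta$, and each is a subset of an $r$-cell. By the choice of $J$, there are more than $2^DK$ pairs $(p,i)$ such that $i\in J$, and $p\in X_e$ and $p^i\notin X_e$ for some $e$. We split these pairs into three types.

First consider the pairs for which $p^i$ is not $s''$-intact. By \eqref{Intact}, there are at most $2^D\cdot2g\gamma_{s''}/D$ of them, which is at most $2^D$ for large $q$.

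Next consider the pairs for which $p\in X(P\cup\{z\},s'')$ for some $z\in Z_{s'}\setminus P$. By the definition of $s''$, each of these sets has measure less than $1/(g\gamma_{s'})$. There are at most $\gamma_{s'}$ choices for $z$ and $g$ choices for $i$. So there are at most $2^D$ such pairs.

Every remaining pair $(p,i)$ is $s''$-cut, and no vertex in $Z_{s'}\setminus P$ has a neighbour in $\tau_{s''}(p)$. By Lemma~\ref{Cut}, each of the $w$ segments at $p$ with direction $i$ is $s''$-blocked or has an anchor in $Y$. For large $q$ we have $4g\gamma_{s''}\leq q$ and $g\leq w^{1/3}$. By Lemma~\ref{Counting}(a) and (c), the number of such segments is at most
$$k+2|Y|+k\leq(2tc+4)k.$$
So there are at most $(2tc+4)2^D$ remaining pairs.

In total there are at most $(2tc+6)2^D=2^DK$ pairs, which is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{NoPartition}]
Let $s\coloneqq s^*(0,1,\frac12)$, which depends only on $c$. The set $X(\varnothing,s)$ consists of all $s$-intact positions. For large $q$, its measure is less than $\frac12$ by Lemma~\ref{Accumulate}, and more than $\frac12$ by \eqref{Intact}. Hence the assumed partition does not exist when $q$ is large.
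\end{proof}

Recall Theorem~\ref{General} from Section~\ref{Introduction}.

\General*

\begin{proof}
For each $q\geq4$, let $\ell\geq1$ be minimum such that $f(N)\geq k$, where $N=2^DM^2\ell$. This is well-defined since $f$ is unbounded and $k$ does not depend on $\ell$. Let $G_q\coloneqq G_{q,\ell}$. Let $\GG$ be the class of all graphs contained in some $G_q$.

Let $F$ be a non-empty subgraph of $G_q$, and let $\delta\coloneqq\min\{1,|V(F)|/N\}$. The monotonicity assumptions on $f$ give $f(|V(F)|)\geq\delta^\beta f(N)\geq\delta^\beta k$. By Lemma~\ref{AllSubgraphs}, $\tw(F)\leq(1+c_\beta)f(|V(F)|)$. Hence $\tw(\GG)\in O(f(n))$.

By \eqref{Sizes}, $M^2=2^{o(D)}$ as $q\to\infty$. So for large $q$ we have $f(2^DM^2)\leq f(1)(2^DM^2)^\beta<k$, implying $\ell\geq2$. Let $N'\coloneqq2^DM^2(\ell-1)$. Then $f(N')<k$, and $|V(G_q)|\leq2N\leq4N'$ by \eqref{Order}. Thus
$$f(|V(G_q)|)\leq f(4N')\leq4f(N')<4k.$$
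Suppose that $G_q$ is contained in $H\boxtimes K_m$ with $\tw(H)\leq c$ and $m\leq c\,f(|V(G_q)|)$. Then $G_q$ has an $H$-partition of width at most $4ck$ with $\tw(H)<4c$. For large $q$, this contradicts Theorem~\ref{NoPartition}.
\end{proof}

\section{Intersection Graphs of Balls}
\label{Balls}

This section proves Theorem~\ref{BallTheorem}. Fix $d\geq3$ and $\kappa\geq1$; constants now depend only on $d$ and $\kappa$. Let $G$ be the intersection graph of $n$ balls in $\RR^d$ with ply at most $\kappa$. Let $\theta\coloneqq\frac{d+1}{d+2}$ and $\lambda\coloneqq\frac{d+3}{d+2}$. Note that $\lambda\theta<1<\lambda$.

The next lemma finds a separator $S$ whose neighbourhoods grow slowly, once a small set $X$ is deleted. It uses the random great sphere of Miller et al.~\cite{MTTV}. The vertices in $X$ play the role of the outliers in Dvo\v{r}\'ak's work on weighted separators~\cite{Dvorak}.

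\begin{lem}
\label{Thick}
There is a constant $c_0$ such that for every non-empty $U\subseteq V(G)$, every weighting $\phi:U\to\RR_{>0}$ and every real $m>0$, there is a partition of $U$ into sets $X,S,U_1,U_2$ such that:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item no edge joins $U_1$ to $U_2$, and $\phi(U_1),\phi(U_2)\leq\theta\,\phi(U)$,
\item $|X|\leq c_0(|U|/m)^{d-1}$,
\item $\sum_{v\in U\setminus X}\lambda^{-\dist(v,S)}\leq c_0m$, where distances are in $G[U\setminus X]$ and $\lambda^{-\infty}\coloneqq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Project the balls in $U$ stereographically to caps on the unit sphere in $\RR^{d+1}$. Spread the weight of each vertex uniformly over its cap. By the centrepoint theorem~\cite{Rado}, there is a point $o$ such that every closed half-space containing $o$ has weight at least $\phi(U)/(d+2)$. Single points have weight 0, so $o$ is interior to the unit ball. Apply a projective transformation that preserves the unit ball and sends $o$ to the origin. It maps caps to caps, and afterwards every open hemisphere has weight at most $\theta\,\phi(U)$. Let $r_v$ be the angular radius of the resulting cap of $v$. The caps have ply at most $\kappa$, so comparing volumes gives $\sum_vr_v^d\in O(1)$.

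Choose a great sphere $\Sigma$ uniformly at random. A fixed point is within angular distance $t$ of $\Sigma$ with probability $O(t)$. Let $y_v$ be the angular distance from the cap of $v$ to $\Sigma$. Fix a constant $\eta>0$ with $1+2\eta<\lambda$, and let $\rho\coloneqq m/|U|$. Define
$$X\coloneqq\{v\in U:r_v>\rho+\eta y_v\}\qquad\text{and}\qquad S\coloneqq\{v\in U\setminus X:y_v=0\}.$$
Every other cap lies in one of the two open hemispheres bounded by $\Sigma$. This defines $U_1$ and $U_2$, and (a) holds.

If $v\in X$, then $r_v>\rho$ and the centre of its cap is within $(1+\frac1\eta)r_v$ of $\Sigma$. Hence
$$\mathbb E\,|X|\in O\Big(\sum_{v:\,r_v>\rho}r_v\Big)\subseteq O\Big(\rho^{1-d}\sum_vr_v^d\Big)\subseteq O(\rho^{1-d}).$$

For each edge $uv$ of $G[U\setminus X]$ we have $y_v\leq y_u+2r_u$, implying $\rho+\eta y_v\leq(1+2\eta)(\rho+\eta y_u)$. So if $\dist(v,S)=j$, then $r_v\leq\rho+\eta y_v\leq(1+2\eta)^j\rho$. In this case the centre of the cap of $v$ is within $O((1+2\eta)^j\rho)$ of $\Sigma$. Hence the sum in (c) has expectation
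$$O\Big(|U|\sum_{j\geq0}\lambda^{-j}(1+2\eta)^j\rho\Big)\subseteq O(m).$$
By Markov's inequality, (b) and (c) hold simultaneously for some $\Sigma$.
\end{proof}

\BallTheorem*

\begin{proof}
Let $m_0\coloneqq n^{1-1/d}$ and $L\coloneqq\lceil\log_\lambda(n/m_0)\rceil$. Choose a constant $c_1\geq1$ with $\lambda(\theta c_1+c_0)\leq c_1$. We recursively build a rooted tree $T$. Each node has a non-empty set $U\subseteq V(G)$ and a function $h:U\to\{0,1,2,\dots\}$, such that $|h(u)-h(v)|\leq1$ for each edge $uv$ of $G[U]$, and
\begin{equation}
\label{Potential}
\sum_{v\in U}\lambda^{-h(v)}\leq c_1m_0.
\end{equation}
Think of $h(v)$ as the number of further steps that $v$ may descend in $T$. At the root, let $U\coloneqq V(G)$ and $h\coloneqq L$.

Given a node with $(U,h)$, apply Lemma~\ref{Thick} with $\phi\coloneqq\lambda^{-h}$ and $m\coloneqq m_0$. Say the vertices in $X$ are \defn{discarded}. For $v\in U\setminus X$, let $h'(v)\coloneqq\min\{h(v),\dist(v,S)\}$. This function also changes by at most 1 along each edge. Define the part at this node to be $B\coloneqq\{v\in U\setminus X:h'(v)=0\}$. Then $S\subseteq B$, and $|B|\leq(c_1+c_0)m_0$ by \eqref{Potential} and Lemma~\ref{Thick}(c). For each $j\in\{1,2\}$ such that $U_j\setminus B$ is non-empty, create a child with set $U_j\setminus B$ and function $h'-1$. The child satisfies \eqref{Potential}, since
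$$\sum_{v\in U_j\setminus B}\lambda^{1-h'(v)}\leq\lambda\big(\phi(U_j)+c_0m_0\big)\leq\lambda(\theta c_1+c_0)m_0\leq c_1m_0.$$
At depth $i$ we have $h\leq L-i$. So the recursion terminates, and each vertex of $G$ is either discarded or placed in exactly one part.

Consider an edge $uv$ with neither end discarded, and the deepest node whose set contains both $u$ and $v$. By Lemma~\ref{Thick}(a), one end, say $u$, is in the part $B$ at this node. So $h'(v)\leq1$, and $v$ is in $B$ or in the part at a child. Thus the parts form a $T$-partition of the subgraph induced by the vertices that are not discarded.

It remains to count the discarded vertices. The sets $U$ at depth $i$ are pairwise disjoint. By \eqref{Potential}, each has size at most $c_1m_0\lambda^{L-i}\leq c_1\lambda^{1-i}n$. By Lemma~\ref{Thick}(b) and since $d\geq3$, the number of discarded vertices is at most
$$\sum_{i\geq0}c_0\,\frac n{m_0}\Big(\frac{c_1\lambda^{1-i}n}{m_0}\Big)^{d-2}\in O\big((n/m_0)^{d-1}\big)=O(m_0).$$
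Let $H$ be obtained from $T$ by adding a dominant vertex, whose part is the set of discarded vertices. This gives an $H$-partition of $G$ of width $O(m_0)$, as desired.
\end{proof}

\section{Future Directions}

We finish with some questions that remain open.
\begin{itemize}
\item Our lower bound is qualitative. With parts of size $O(n^{1-\epsilon})$ it forces $\tw(H)\to\infty$, but the recursion in Lemma~\ref{Accumulate} gives an extremely slow rate. The upper bound in~\cite{DW} is $O(\log\log n)$. What is the true rate when $\epsilon$ is small?
\item The graphs $G_{q,\ell}$ are 2-degenerate, but they contain large subdivided complete graphs. Does Open Problem~\ref{Question} have a positive answer for classes excluding a fixed topological minor?
\item Does Theorem~\ref{BallTheorem} hold with a graph $H$ of bounded path-width?
\end{itemize}

\small
\begin{thebibliography}{99}

\bibitem{AST} N.~Alon, P.~Seymour and R.~Thomas. A separator theorem for nonplanar graphs. \emph{J. Amer. Math. Soc.} 3:801--808, 1990.

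\bibitem{CKKRS} S.~Chawla, R.~Krauthgamer, R.~Kumar, Y.~Rabani and D.~Sivakumar. On the hardness of approximating multicut and sparsest-cut. \emph{Comput. Complexity} 15:94--114, 2006.

\bibitem{DO} G.~Ding and B.~Oporowski. Some results on tree decomposition of graphs. \emph{J. Graph Theory} 20:481--499, 1995.

\bibitem{Distel} M.~Distel. Graphs excluding a minor in blowups of treewidth 3 graphs. arXiv:2510.09063, 2025.

\bibitem{DDE} M.~Distel, V.~Dujmovi\'c, D.~Eppstein, R.~Hickingbotham, G.~Joret, P.~Micek, P.~Morin, M.~T.~Seweryn and D.~R.~Wood. Product structure extension of the Alon--Seymour--Thomas theorem. \emph{SIAM J. Discrete Math.} 38, 2024.

\bibitem{Fans} M.~Distel, V.~Dujmovi\'c, G.~Joret, P.~Micek, P.~Morin and D.~R.~Wood. Planar graphs in blowups of fans. arXiv:2407.05936, 2024.

\bibitem{DJMMUW} V.~Dujmovi\'c, G.~Joret, P.~Micek, P.~Morin, T.~Ueckerdt and D.~R.~Wood. Planar graphs have bounded queue-number. \emph{J. ACM} 67(4):22, 2020.

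\bibitem{Dvorak} Z.~Dvo\v{r}\'ak. On weighted sublinear separators. \emph{J. Graph Theory} 100, 2022. arXiv:2007.11853.

\bibitem{DW} Z.~Dvo\v{r}\'ak and D.~R.~Wood. Product structure of graph classes with strongly sublinear separators. \emph{Innov. Graph Theory} 2:191--222, 2025. arXiv:2208.10074.

\bibitem{Friedgut} E.~Friedgut. Boolean functions with low average sensitivity depend on few coordinates. \emph{Combinatorica} 18:27--35, 1998.

\bibitem{Harper} L.~H.~Harper. Optimal assignments of numbers to vertices. \emph{J. Soc. Indust. Appl. Math.} 12:131--135, 1964.

\bibitem{Hart} S.~Hart. A note on the edges of the $n$-cube. \emph{Discrete Math.} 14:157--163, 1976.

\bibitem{ISW} F.~Illingworth, A.~Scott and D.~R.~Wood. Product structure of graphs with an excluded minor. \emph{Trans. Amer. Math. Soc. Ser. B} 11:1233--1248, 2024.

\bibitem{LLW} K.~Lan, Z.~Liu and C.~Wu. Product structure of $K_5$-minor-free graphs. arXiv:2612.21399, 2026.

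\bibitem{LT} R.~J.~Lipton and R.~E.~Tarjan. A separator theorem for planar graphs. \emph{SIAM J. Appl. Math.} 36:177--189, 1979.

\bibitem{MTTV} G.~L.~Miller, S.-H.~Teng, W.~Thurston and S.~A.~Vavasis. Separators for sphere-packings and nearest neighbor graphs. \emph{J. ACM} 44:1--29, 1997.

\bibitem{Rado} R.~Rado. A theorem on general measure. \emph{J. London Math. Soc.} 21:291--300, 1946.

\bibitem{RS} N.~Robertson and P.~D.~Seymour. Graph minors. II. Algorithmic aspects of tree-width. \emph{J. Algorithms} 7:309--322, 1986.

\end{thebibliography}
\end{document}
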